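\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\HS}{\mathcal S}
\newcommand{\un}{\mathbf 1}
\newcommand{\I}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\Bx}{\operatorname{Box}}
\newcommand{\Mk}{\mathsf M}
\newcommand{\cF}{\mathcal F}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Horton's laws for Scheidegger's river network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Horton's laws assert that the number, the mean length and the mean drainage area of the streams of a river network vary geometrically with their Horton--Strahler order. We prove these laws for Scheidegger's network, the planar drainage model made of coalescing simple random walks. The three Horton ratios converge to $R$, $R^{2/3}$ and $R$ for a constant $R>2$, and the Tokunaga side-branching ratios converge too. The limits do not depend on the rule that decides where channels begin. As a consequence, the Horton--Strahler number of a basin conditioned to have area at least $n$ grows as $\log_R n$, with bounded fluctuations. The proof shows that iterated Horton pruning forgets its initial condition up to one scale parameter.
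\end{abstract}

\section{Introduction}

A river basin is a rooted tree, and hydrologists rank its channels by the following integer.

\begin{definition}
The \emph{Horton--Strahler number} $\HS(t)$ of a finite rooted tree $t$ is $0$ if $t$ has no edge. Otherwise, let $k$ be the largest value of $\HS$ among the subtrees rooted at the children of the root. Then $\HS(t)=k+1$ if at least two of them attain $k$, and $\HS(t)=k$ if only one does. The \emph{order} of a vertex is the Horton--Strahler number of the subtree rooted at it. A \emph{stream} of order $k$ is a maximal path of vertices of order $k$.
\end{definition}

This ordering was devised to express empirical laws \cite{horton,strahler}: from one order to the next, the number of streams, their mean length and their mean drainage area each change by a constant factor. We prove these laws for a random network that drains the whole plane.

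\subsection*{Background}
The rigorous theory mostly concerns trees that are not embedded in space. For uniform binary trees, which form Shreve's model \cite{shreve}, the ratio of stream numbers is $4$, and the Horton--Strahler number grows as $\log_4 n$ by Flajolet, Raoult \& Vuillemin \cite{frv} and Kemp \cite{kemp}. Horton pruning of critical Galton--Watson trees was analysed by Burd, Waymire \& Winn \cite{bww} and Kovchegov \& Zaliapin \cite{kz21}. The Horton--Strahler number of conditioned Galton--Watson trees was determined by Brandenberger, Devroye \& Reddad \cite{bdr} for finite variance and by Khanfir \cite{kh23} in stable domains of attraction; see \cite{kh24} for fluctuations. For Kingman's coalescent, Kovchegov \& Zaliapin \cite{kz17} proved that the $k$-th root of the proportion of streams of order $k$ converges. We refer to \cite{kz20} for a survey. In these models, independence or a mean-field structure gives a closed equation from one order to the next.

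Real basins compete for space. The basic model with this feature is due to Scheidegger \cite{sch}, and it also describes aggregation with injection \cite{tnt}. Its scaling limit is the Brownian web \cite{finr}. Quantities that can be read from the boundary of a basin are well understood, since this boundary consists of two random walks. One example is Hack's law, which Roy, Saha \& Sarkar \cite{rss} extended to Howard's model. Orders, in contrast, depend on the inside of the basin at all scales. Dodds \& Rothman \cite{dr99,dr01} observed Horton's laws in simulations, with ratios close to $5.2$ for numbers and $3.0$ for lengths, and noted that these ratios are not known analytically. Saha \cite{saha} constructed the scaling limit of a basin, with Horton's law as one motivation. To our knowledge, not even the existence of an exponential decay rate for the stream numbers had been proved.

\subsection*{Framework and main results}
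A \emph{site} is a point $(x,t)\in\mathbb Z^2$ with $x+t$ even. We call $t$ the time and write $o=(0,0)$. Independently, each site $v$ draws an \emph{arrow} to one of the two sites $v+(\pm1,1)$, chosen uniformly. Following the arrows gives the \emph{path} $v=v_0,v_1,v_2,\ldots$ from $v$. The sites whose path visits $v$ form an almost surely finite tree $T_v$ rooted at $v$. The order of $v$ is $\HS(T_v)$.

Let $N_k$ be the probability that $o$ is the first site of a stream of order $k$, that is, the number of such streams per site. Their mean length and their mean drainage area are
\[L_k=\P(\HS(T_o)=k)/N_k\qquad\text{and}\qquad V_k=\E[\#T_o\mid \HS(T_o)=k].\]
For $k<l$, let $N_{k,l}$ be the probability that $o$ has two children, of orders $k$ and $l$. The \emph{Tokunaga ratio} \cite{tok} $N_{k,l}/N_l$ is the mean number of streams of order $k$ that join a stream of order $l$ from the side.

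\begin{theorem}\label{thm:horton}
There is a constant $R\in(2,\infty)$ such that, as $k\to\infty$,
\[\frac{N_k}{N_{k+1}}\longrightarrow R,\qquad \frac{L_{k+1}}{L_k}\longrightarrow R^{2/3},\qquad \frac{V_{k+1}}{V_k}\longrightarrow R.\]
Moreover, $N_{k,k+i}/N_{k+i}$ converges to a finite limit for every $i\ge1$.
\end{theorem}

In practice, a site only counts as a channel when its basin is large enough in some sense. The next definition, which is close to the hereditary properties of Duquesne \& Winkel \cite{dw}, covers all such conventions.

\begin{definition}
A \emph{rule} is a translation invariant set $A$ of finite trees made of sites and arrows, such that every tree that contains a member of $A$ belongs to $A$, and such that $\rho(A):=\P(T_o\in A)>0$. We write $v\in A$ when $T_v\in A$. In that case $\{w\in T_v:w\in A\}$ is a tree, and we denote its Horton--Strahler number by $\sigma_A(v)$. If $v\notin A$, we set $\sigma_A(v)=-\infty$.
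\end{definition}

Thresholds on the area or on the height are examples of rules. We also consider a continuous network, made of coalescing Brownian motions started from the points of a homogeneous Poisson process of $\mathbb R^2$. We denote by $n_k$ its mean number of streams of order $k$ per Poisson point.

\begin{theorem}\label{thm:univ}
Theorem~\ref{thm:horton} remains true when orders are computed with $\sigma_A$. The limits are the same for all rules $A$, and the convergences are uniform in $A$. Moreover, $R^kn_k$ converges to a limit in $(0,\infty)$.
\end{theorem}

Our last result is the spatial counterpart of the laws of large numbers of \cite{bdr,kh23}.

\begin{theorem}\label{thm:basin}
There are a constant $C$ and integers $k_n\sim\log_Rn$ such that for all $n,x\ge1$,
\[\P\big(|\HS(T_o)-k_n|\ge x\ \big|\ \#T_o\ge n\big)\le C2^{-x/3}.\]
\end{theorem}

We do not compute $R$. Our strategy is to compare two rules through the law of the order \emph{given the shape of the basin}. The difference of these laws solves a linear equation with nonnegative coefficients. The main step, Proposition~\ref{prop:cone}, says that if this difference is almost nonpositive at one order, and if the two densities stay apart, then its positive part decays exponentially. This rests on a contraction for contributions carried by rare shapes, in the spirit of Doeblin \& Fortet \cite{df}, and on a local construction in the spirit of Aizenman \& Grimmett \cite{ag}. We then slide a scale covariant family of rules against a given rule until they agree, as in the squeezing method for travelling waves \cite{chen}.

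\subsection*{Organisation of the paper}
Section~\ref{sec:tools} gives estimates that hold for all rules. Section~\ref{sec:lin} proves Proposition~\ref{prop:cone}. The three theorems are deduced in Section~\ref{sec:asy}, and Section~\ref{sec:open} lists open questions.

\section{Framework and tools}\label{sec:tools}

\subsection{Basins and rules}
The letters $c,C$ denote positive constants that may change from line to line. In this section they do not depend on the rule. We omit integer parts when they play no role.

We give each site an independent uniform \emph{label} in $[0,1]$, and we allow rules to depend on the labels of the tree through finitely many thresholds. In each argument, labels may thus be treated as taking finitely many values. The \emph{variables} of a site are its arrow and its label.

The \emph{basin} $B_v$ is the set of sites of $T_v$, and $H_v$ is the height of $T_v$. A \emph{shape} is a possible value $b$ of $B_o$. We write $H(b)$ for its height and $\P_b=\P(\,\cdot\mid B_o=b)$. Functions of trees or shapes are extended by translation. A site at time $-d$ has \emph{depth} $d$. A \emph{box of scale $\ell$} is a translate of $\Bx(\ell)=[-\ell,\ell]\times[-\ell^2,0]$. A \emph{tributary} of the path from $v$ is a site $w$ outside this path with $w_1=v_n$ for some $n\ge1$. It \emph{joins at step $n$}, from the left or from the right.

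Let $A$ be a rule. A \emph{head} of $A$ is a site of $A$ with no child in $A$, and $\nu(A)$ is the probability that $o$ is a head. A \emph{junction} of $A$ is a site with two children in $A$. We set $A_k=\{\sigma_A\ge k\}$. A tree is in $A_{k+1}$ if and only if it contains a junction of $A_k$, so $A\mapsto A_1$ is the Horton pruning and $(A_k)_l=A_{k+l}$. Each $A_k$ is a rule (its density is positive by Proposition~\ref{prop:apriori}), and $\nu(A_k)$ is the density of streams of order $k$.

We use four standard facts.

\emph{Boundary walks.} The sites that drain into a horizontal interval lie between two simple random walks that run backward in time and are independent until they meet. In particular,
\begin{equation}\label{eq:height}
cs^{-1/2}\le\P(H_o\ge s)\le Cs^{-1/2},\qquad s\ge1.
\end{equation}
Furthermore, for each $q>0$ there is $\delta>0$ such that for all large $s$,
\begin{equation}\label{eq:fat}
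\P\big(B_o\text{ contains a box of scale $\delta\sqrt s$ whose last row has depth }\lfloor s/2\rfloor\ \big|\ H_o\ge s\big)\ge1-q.
\end{equation}
Indeed, a basin of width at most $h\sqrt s$ at depth $s/2$ reaches depth $s$ with probability at most $Ch$. A wider one contains such a box unless a boundary walk moves by $h\sqrt s/4$ in $\delta^2s$ steps.

\emph{Markov property.} The event $\{B_v=b\}$ says that the sites of $b\setminus\{v\}$, and no others, point into $b$. It constrains the arrows separately, and only at sites with a possible successor in $b$. The variables thus stay independent given finitely many such events. Given $B_v$, the tree $T_v$ is independent of the family formed by the path from $v$, the trees of its tributaries and the basins $B_{v_n}$.

\emph{Mass transport.} If $g(v,w)\ge0$ is translation covariant, then $\E\sum_{v:\,v_d=o}g(v,o)=\E\, g(o,o_d)$.

\emph{Reimer's inequality} \cite{reimer}. For independent variables, the probability that several events are certified by disjoint finite sets of variables is at most the product of their probabilities. We call a set $Z$ of trees rooted at $o$ \emph{increasing} if it is stable under enlarging the tree while keeping the root. The event $T_o\in Z$ is then certified by the arrows and labels of $T_o$.

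\subsection{Estimates for a general rule}

\begin{lemma}\label{lem:basic}
Let $A$ be a rule, let $\rho=\rho(A)$, and let $s,w\ge1$.
\begin{itemize}
\item[(i)] A rectangle of width $w$ and duration $s$ contains a site of $A$ with probability at most $C\rho(w+\sqrt s)$.
\item[(ii)] In a box of scale $h/\rho$, the maximal number of sites of $A$ with disjoint basins, and the number of junctions of $A$, have $n$-th moments at most $C_{h,n}$.
\item[(iii)] The probability that $o$ is a junction equals $\nu(A)$. Moreover, $c\rho^3\le\nu(A)\le C\rho^3$ and $\P(o\in A,H_o<s)\le Cs\rho^3$.
\item[(iv)] If $w\ge8/\rho$, then $\P(o\in A,\ H_o\le s,\ B_o\not\subset[-w,w]\times\mathbb Z)\le C\rho e^{-cw^2/s}$.
\item[(v)] Let $F\subset A$ consist of trees contained in $\Bx(\ell)$, with $\ell\ge1/\rho$. In a box of scale $4\ell$, call $z$ a \emph{candidate} if it is one of the $\lceil1/\rho\rceil$ central sites of the last row and $T_z\in F$. The number of candidates depends only on the variables of the box, the arrows of the last row excepted. Its mean is at least $\P(T_o\in F)/\rho$ and its second moment is at most $C$. In particular, a box of scale $C/\rho$ contains a tree of $A$ with probability at least $c$.
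\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ Follow the path from an earliest site of $A$ in the rectangle. With conditional probability at least $1/2$, it is within $\sqrt{2s}$ of the rectangle at the final time. The mean number of sites of $A$ in this part of the last row is at most $C\rho(w+\sqrt s)$.

$(ii)$ We may assume that $\rho$ is small. By $(i)$ and Reimer's inequality, a box of scale $c/\rho$ contains $n$ sites of $A$ with disjoint basins with probability at most $2^{-n}$. We cover the given box by such boxes. Next, among the $2n$ children of $n$ junctions, at most $n-1$ have one of these junctions in their basin, and the others have disjoint basins.

$(iii)$ The indicator of $o\in A$ equals the number of children of $o$ in $A$, plus one if $o$ is a head, minus one if $o$ is a junction. The number of children in $A$ has mean $\rho$, so the two probabilities agree, and $(ii)$ gives $\nu(A)\le C\rho^3$. Every tree of $A$ contains a head, so mass transport gives $\P(o\in A,H_o<s)\le\lceil s\rceil\nu(A)$. With $s=C/\rho^2$ and \eqref{eq:height}, this yields $\nu(A)\ge c\rho^3$.

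$(iv)$ Take an interval of $\lceil1/\rho\rceil$ sites. If the event occurs at one of them, then a boundary walk of the interval moves by $w/4$ in $s$ steps. We conclude by $(ii)$ and the Cauchy--Schwarz inequality.

$(v)$ The second moment is bounded by $(ii)$. By \eqref{eq:height} and $(iv)$, the trees of $A$ contained in $\Bx(C/\rho)$ have probability at least $\rho/2$, which gives the last claim.
\end{proof}

For a large integer $\ell$, we say that there is a \emph{right funnel} of scale $\ell$ at $o$ if the following holds. The paths from $(2\ell,0)$ and $(6\ell,0)$ stay at distance less than $\ell$ from their initial positions until time $\ell^2+1$. Up to time $2\ell^2$, they stay in $\{x>\ell\}$ and the path from $o$ stays in $\{x<\ell\}$. They merge with each other before time $2\ell^2$, and with the path from $o$ before time $3\ell^2$.

By Donsker's theorem, this event has probability at least $c$. It does not depend on the variables of the \emph{box of the funnel} $[3\ell,5\ell]\times[1,\ell^2+1]$. When it occurs, this whole box drains into a single tributary of the path from $o$. Left funnels are defined symmetrically.

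\begin{lemma}\label{lem:trib}
\begin{itemize}
\item[(i)] Let $Z$ be increasing, let $A^1,\ldots,A^n$ be rules, and let $s_1,\ldots,s_n\ge1$. The probability that $T_o\in Z$ and that the path from $o$ has distinct tributaries $w^i\in A^i$ joining by step $s_i$ is at most
\[C_n\P(T_o\in Z)\prod_{i=1}^n\rho(A^i)\sqrt{s_i}.\]
If $s_{i+1}\ge2s_i$ for all $i$, one can take $C_n=C^n$.
\item[(ii)] Let $A$ be a rule and $\rho=\rho(A)$. Given the arrows before time $0$ and the labels up to time $0$, the probability that no left tributary in $A$ joins the path from $o$ by step $s$ is at most $Ce^{-cs\rho^2}$. The same holds on the right.
\item[(iii)] For $d\ge0$ and $s\ge1$, the probability that $T_o$ contains a path from depth $d+s$ to depth $d$ with no left tributary in $A$ is at most $Cs^{-1/2}e^{-cs\rho^2}$. This also bounds $\P(o\notin A,H_o\ge s)$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ Condition on the path from $o$, and let $r_i$ be its largest displacement up to step $s_i$. The trees $T_o,T_{w^1},\ldots,T_{w^n}$ are disjoint and use no arrow of this path. Reimer's inequality and Lemma~\ref{lem:basic} $(i)$ give the bound $\P(T_o\in Z)\,\E\prod_iC\rho(A^i)(\sqrt{s_i}+r_i)$. If $s_{i+1}\ge2s_i$, then $r_i\le\sum_{l\le i}\sqrt{s_l}\,U_l$, where the $U_l$ are independent with uniformly Gaussian tails. Hence $\E\prod_i(1+r_i/\sqrt{s_i})\le\E\exp(4\sum_lU_l)\le C^n$.

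$(ii)$ Try funnels of scale $C/\rho$ along the path in successive time intervals. By Lemma~\ref{lem:basic} $(v)$, each attempt independently yields a tributary in $A$ with probability at least $c$.

$(iii)$ The middle site of such a path has height at least $\lfloor s/2\rfloor$. Apply mass transport, \eqref{eq:height} and $(ii)$ at this site.
\end{proof}

\begin{proposition}\label{prop:apriori}
For every rule $A$ and $n\ge0$, we have $\rho(A_1)\ge c\rho(A)$ and $2^n\rho(A_n)^3\le Ce^{-cn}\rho(A)^3$.
\end{proposition}

\begin{proof}
Set $\rho=\rho(A)$. With probability at least $1/2$, the path from $o$ gets a left and a right tributary in $A$ before it leaves a box of scale $C/\rho$. It then enters $A_1$, so the first claim follows from Lemma~\ref{lem:basic} $(i)$.

Let $\pi_i$ be the probability that $o$ has one child of order $i$ and one of larger order. Every other junction of $A_i$ is a head or a junction of $A_{i+1}$, so
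\begin{equation}\label{eq:side}
\nu(A_i)=2\nu(A_{i+1})+\pi_i.
\end{equation}
By Lemma~\ref{lem:basic} $(iii)$, this already gives $\rho(A_r)\le C2^{-r/3}\rho$. Fix a large $r$ and follow the path from $o$ for $r^2/\rho^2$ steps. By Lemmas~\ref{lem:basic} $(i)$ and \ref{lem:trib} $(ii)$, with probability at least $1/2$ it stays in a box of scale $Cr/\rho$, it keeps an order less than $r$, and it gets at least $r+2$ tributaries in $A$. At most $r$ of them raise its order by meeting it at equal order. Hence the path visits a junction of $A$ whose children have unequal orders less than $r$. Thus $\sum_{i<r}\pi_i\ge c\rho^3\ge c\nu(A)$, and \eqref{eq:side} gives $2^r\nu(A_r)\le(1-c)\nu(A)$. We iterate this inequality.
\end{proof}

\subsection{Prescribing how paths merge}
The factor $e^{-cn}$ in Proposition~\ref{prop:apriori} leaves room to build trees of large order in small boxes.

\begin{lemma}\label{lem:route}
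Let $1\le N\le ch^3$, and let $\ell$ be large enough in terms of $h$. In a box of scale $h\ell$, one can place $N$ numbered disjoint boxes of scale $\ell$ with the following property. Take any site on the last row of each small box, and any plane binary tree with $N$ leaves. With probability at least $\exp(-h^C)$, the paths from these sites avoid the small boxes after their start and merge inside the large box according to this tree, the $i$-th site being its $i$-th leaf.
\end{lemma}

\begin{proof}
Arrange the small boxes in the earlier half of the large one, in about $h/10$ columns of about $h^2/10$ boxes. Leave gaps of width $2\ell$ between columns and of duration $\ell^2$ between rows. To the right of each column, draw one vertical lane per box, earlier boxes getting lanes further to the right. Connect each chosen site to its lane during the gap that follows its row. These routes are disjoint, and we number the boxes by the order of their lanes.

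In the later half, perform the $N-1$ mergers one after another, each time moving one route across its neighbour. Apart from these crossings, the routes are at distance at least $\ell h^{-C}$ from each other, and their slopes are at most $h^C/\ell$. Cut time into $h^C$ intervals and apply Donsker's theorem to each. This shows that independent walks stay in thin tubes around the routes with probability at least $\exp(-h^C)$. Our paths are independent until they meet, and they cannot cross without merging.
\end{proof}

\begin{corollary}\label{cor:small}
For each $r\ge1$, there are $c_r>0$ and $l_r$ such that for all rules $A$ and all $l\ge l_r$, a box of scale $1/(r\rho(A_l))$ contains a tree of $A_{l+r}$ with probability at least $c_r$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:apriori}, if $n$ is large in terms of $r$, then Lemma~\ref{lem:route} applies to $2^{n+r}$ boxes of scale $C/\rho(A_{l-n})$. Ask for a candidate in $A_{l-n}$ in each of them, and merge the paths as a perfect binary tree.
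\end{proof}

\section{Comparison of two rules}\label{sec:lin}

In this section, we fix two rules $A,A'$, integers $1\le j<J$ and a real $D\ge2$ such that
\begin{equation}\label{eq:comp}
D^{-1}\le\rho(A_k)/\rho(A'_k)\le D,\qquad j\le k\le J.
\end{equation}
Constants may now depend on $D$, but not on $A,A',j,J$. We set $\rho_k=\rho(A'_k)$ and $t_k=\lceil\rho_k^{-2}\rceil$. By Proposition~\ref{prop:apriori}, there is an absolute integer $a$ such that
\begin{equation}\label{eq:ratios}
2^{-an}\rho_k\le\rho_{k+n}\le C2^{-n/3}\rho_k.
\end{equation}
We study the quantities
\[u_k(b)=\P_b(o\in A_k)-\P_b(o\in A'_k)\qquad\text{and}\qquad e_k=\rho_k^{-1}\E[u_k^+(B_o)].\]

\begin{proposition}\label{prop:cone}
There is $\beta=\beta(D)>0$ with the following property. For all $\gamma,\omega\in(0,1]$, there is $\varepsilon=\varepsilon(D,\gamma,\omega)>0$ such that if $e_j\le\varepsilon$, if
\begin{equation}\label{eq:far}
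|\rho(A_k)/\rho_k-1|\ge\gamma/l^2\qquad\text{whenever }l\ge1\text{ and }k=j+\lceil e^{\sqrt l}\rceil\le J,
\end{equation}
and if $\rho_j$ is small enough in terms of $D,\gamma,\omega,J-j$, then $e_J\le\omega2^{-\beta(J-j)}$.
\end{proposition}

\subsection{A linear equation}

Set $\Delta_k(v)=\I{v\in A_k}-\I{v\in A'_k}$. If $v$ has a sibling $w$, set $y(v)=\sigma_A(w)$ when $w$ is on the right of $v$, and $y(v)=\sigma_{A'}(w)$ when $w$ is on its left. If $v$ has no sibling, set $y(v)=-\infty$. Replacing $A$ by $A'$ first at the left child and then at the right child shows that for $k\ge1$,
\begin{equation}\label{eq:rec}
\Delta_k(w)=\sum_{v:\,v_1=w}\big(\Delta_k(v)\I{y(v)\le k-2}+\Delta_{k-1}(v)\I{y(v)=k-1}\big).
\end{equation}
Accordingly, a \emph{token} is a pair $(v,k)$ with $j<k\le J$. It moves to $(v_1,k)$ if $y(v)\le k-2$, it moves to $(v_1,k+1)$ if $y(v)=k<J$, and it dies otherwise. We write $(v,k)\to(w,k')$ if it reaches $(w,k')$ in zero or more steps.

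A \emph{load} is a bounded nonnegative function $g$ of a tree. We define
\begin{align*}
Q^d_{k,k'}g(b)&=\E_b\sum_{v:\,v_d=o}g(T_v)\I{(v,k)\to(o,k')},\\
\la g\ra_k&=\rho_J^{-1}\E\Big[g(T_o)\sum_{n\ge0}\I{(o,k)\to(o_n,J)}\I{u_J(B_{o_n})>0}\Big].
\end{align*}
A token of order $J$ dies at the first left tributary in $A'_J$. By Lemma~\ref{lem:trib} $(ii)$,
\begin{equation}\label{eq:crude}
\la g\ra_k\le C\rho_J^{-3}\E[g(T_o)].
\end{equation}
By mass transport and the Markov property at $o_d$, the terms $n\ge d$ in $\la g\ra_k$ add up to $\sum_{k'}\la Q^d_{k,k'}g\ra_{k'}$. Therefore,
\begin{equation}\label{eq:push}
0\le\la g\ra_k-\sum_{k'=k}^J\la Q^d_{k,k'}g\ra_{k'}\le C\rho_J^{-3}\E\big[g(T_o);\ (o,k)\text{ reaches order $J$ by step }d\big].
\end{equation}

Now set $g_\pm(T_o)=\sum_{v:\,v_1=o}u_j^\pm(B_v)\I{y(v)=j}$ and $X_\pm=\la g_\pm\ra_{j+1}$. We iterate \eqref{eq:rec} down to order $j$, and we replace $\Delta_j(v)$ by $u_j(B_v)$ thanks to the Markov property. This gives $u_k=\sum_{d\ge0}Q^d_{j+1,k}(g_+-g_-)$ for $j<k\le J$. On shapes of height less than $s$, only the terms $d<s$ are present. With mass transport and \eqref{eq:push}, we obtain, for integers $s\ge1$,
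\begin{equation}\label{eq:X}
e_J=X_+-X_-\qquad\text{and}\qquad\big\la|u_k|\I{H<s}\big\ra_k\le s(X_++X_-).
\end{equation}

Our aim is to bound $X_+$ by a small multiple of $X_++X_-$, up to an exponentially small error. We first check that $g_+$ has a small mean.

\begin{lemma}\label{lem:junc}
If $j\le k\le J$ and $Z$ is a rule with $\rho(Z)\le h\rho_k$, then
\[\E[u_k^+(B_o);\ o\text{ has a sibling in }Z]\le C_h\rho_k^3(e_k^{1/3}+\rho_k).\]
\end{lemma}

\begin{proof}
We may assume that $Z\supset A_{k-1}\cup A'_{k-1}$, so that the heads of $A_k$ and $A'_k$ are junctions of $Z$. Let $s\ge1$. Call a junction of $Z$ \emph{crowded} if another one lies at most $s+1$ steps upstream. By mass transport and Lemmas~\ref{lem:basic} $(iii)$ and \ref{lem:trib} $(i)$, crowded junctions have density at most $C_h\rho_k^4\sqrt s$.

Fix $1\le d\le s$. Let $\chi(v)$ indicate that the first tributary in $Z$ of the path from $v$ joins at step $d+1$. At most one $v\in Z$ with $v_d=o$ has $\chi(v)=1$. Hence both sides of
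\[\Delta_k(o)\I{o\text{ has a sibling in }Z}=\sum_{v:\,v_d=o}\Delta_k(v)\chi(v)\]
lie in $[-1,1]$, and they are equal unless $o_1$ is a crowded junction. Multiply by $\I{u_k(B_o)>0}$ and take expectations. By the Markov property at $o$ and at $v$, the quantity of the lemma is at most $\E[u_k^+(B_o)\chi(o)]+C_h\rho_k^4\sqrt s$. The events $\{\chi(o)=1\}$ are disjoint for different $d$, so averaging over $d$ bounds the first term by $e_k\rho_k/s$. Take $s=1+\lfloor e_k^{2/3}\rho_k^{-2}\rfloor$.
\end{proof}

\subsection{Loads carried by rare shapes}

Set $K=10a+10$. The next lemma says that a token is unlikely to survive for many orders, even when the shapes at both ends are known.

\begin{lemma}\label{lem:kill}
There is $\theta\in(0,1/2]$ such that for all large $m$ and all $j<k\le J$, one can define an event ``$o$ is lucky'' with the following properties.
\begin{itemize}
\item[(i)] If $Z$ is increasing, then $\P(T_o\in Z,\ o\text{ is lucky})\le2^{-3Km}\P(T_o\in Z)$.
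\item[(ii)] For $d\ge t_{k+m}$, given $(B_o,o_d,B_{o_d})$, the probability that $o$ is not lucky and that $(o,k)$ survives $d$ steps is at most $2^{-2\theta m}$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:ratios}, we can choose $n\ge cm$ integers $l\in(k+m/2,k+m]$, called \emph{stages}, such that $t_l$ at least doubles from one stage to the next. Let $r$ be a large integer. At stage $l$, we make $r$ attempts to find a left funnel of scale $\sqrt{t_l/8r}$ along the path from $o$, in disjoint time intervals inside $(t_l/2,t_l]$. The stage \emph{fails} if no attempt succeeds. Otherwise we \emph{select} the box of the first successful funnel. The stage is \emph{early} if the token reaches order $l+r$ by step $t_l$. We say that $o$ is lucky if at least $n/3$ stages fail or at least $n/3$ stages are early.

The attempts are independent of each other and of $T_o$. If stage $l$ is early, then the token has met a tributary with $y=l+r-1<J$ by step $t_l$. These tributaries are distinct for distinct stages. Lemma~\ref{lem:trib} $(i)$, \eqref{eq:comp} and \eqref{eq:ratios} thus bound the probability in $(i)$ by
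\[2^n\big((1-c)^{rn/3}+(C2^{-r/3})^{n/3}\big)\P(T_o\in Z).\]
We fix $r$ so large that $(i)$ holds.

Let $\mathcal G$ be generated by the positions of the selected boxes and by all variables outside them. Changing the variables in these boxes alters neither the path from $o$ nor the selection. So these variables keep their product law given $\mathcal G$. The change does not alter $B_o$ or $B_{o_d}$ either, since every path that enters a selected box visits $o_d$.

Reveal the selected boxes in chronological order. The box of stage $l$ drains into one tributary. The state of the token just before it meets this tributary depends only on $\mathcal G$ and on the earlier boxes. Suppose that the token is then alive with order less than $l+r$. It dies if the box contains a tree of $A'_{l+r}$, which has conditional probability at least $c_r$ by Corollary~\ref{cor:small}. If $o$ is not lucky and the token survives, then it has passed at least $n/3$ such trials. Given $\mathcal G$, this has probability at most $(1-c_r)^{n/3}$, which proves $(ii)$.
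\end{proof}

We now fix $\beta=\theta/10$. For $j<k\le J$ and $m\ge0$, let $\cF(k,m)$ be the set of functions $f$ from shapes to $[0,1]$ such that
\[\E[f(B_o)]\le2^{-Km}\rho_k\qquad\text{and}\qquad f(b)=0\ \text{ unless }\ 2^{-\beta m}\le H(b)/t_k\le2^{\beta m}.\]
We set $\Omega(k,m)=\sup_{f\in\cF(k,m)}t_k^{-1}\la f\ra_k$.

We also need a version of $g_+$ with a convenient support. For a site $v$, let $E_v$ be the event $\{v\in A_j\}$ if $H_v\le t_j$, and the event $\{v\notin A'_j\}$ otherwise. In both cases $u_j^+(B_v)\le\P(E_v\mid B_v)$. With $0/0=0$, set
\[\tilde g(T_o)=\sum_{v:\,v_1=o}\frac{u_j^+(B_v)}{\P(E_v\mid B_v)}\un_{E_v}\I{y(v)=j}.\]
By the Markov property and Lemma~\ref{lem:junc},
\begin{equation}\label{eq:gt}
\la\tilde g\ra_{j+1}=X_+\quad\text{and}\quad\E[\tilde g(T_o)]\le C\varepsilon_*\rho_j^3,\qquad\text{where }\varepsilon_*=e_j^{1/3}+\rho_j.
\end{equation}

We treat two kinds of loads together:
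\[\text{(a) } g=f/t_k\text{ with }f\in\cF(k,m)\text{ and }2m\le J-k;\qquad\text{(b) } g=\tilde g,\ k=j+1,\ m=0.\]
In both cases, there are a real $\lambda$ and an increasing $Z$ such that
\begin{equation}\label{eq:dom}
g\le\lambda\un_Z\qquad\text{and}\qquad\lambda\P(T_o\in Z)\le C2^{\beta m}\rho_k^3.
\end{equation}
In case (a), take $Z=\{H\ge2^{-\beta m}t_k\}$. In case (b), let $Z$ say that the root is a junction of $A_j\cup A'_j\cup\{H>t_j\}$. Write $t=t_{k+m}$ and
\[Y_{k'}=\sum_{t\le d<2t}Q^d_{k,k'}g,\qquad\Gamma=\sum_{d<2t}\ \sum_{v:\,v_d=o}g(T_v).\]
Note that $Y_{k'}(b)\le\E_b\Gamma$, and that $Y_{k'}(b)=0$ if $H(b)<t$. Let $x(b,k')$ be the least integer $x\ge0$ with
\begin{equation}\label{eq:x}
|k'-k-m|\le x,\qquad H(b)\le2^x\max(t,t_{k'}),\qquad\E_b\Gamma\le2^{\beta m+x},
\end{equation}
and set $Y_{k',x}(b)=Y_{k'}(b)\I{x(b,k')=x}$. By \eqref{eq:ratios}, on the support of $Y_{k',x}$,
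\begin{equation}\label{eq:supp}
Y_{k',x}\le2^{\beta m+x},\qquad\text{and }t/t_{k'}\text{ and }H/t_{k'}\text{ lie between }2^{-C(x+1)}\text{ and }2^{C(x+1)}.
\end{equation}

\begin{lemma}\label{lem:tail}
For every $M\ge1$, we have $\E[Y_{k',x}(B_o)]\le C_M2^{Cm-Mx}\rho_{k'}$ and
\begin{equation}\label{eq:dec}
\la g\ra_k\le t^{-1}\sum_{k',x}\la Y_{k',x}\ra_{k'}+\min\big(C_M2^{-M(J-k)},\ C\rho_J^{-3}\E[g(T_o)]\big).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: large orders.} Let $x\ge n$. If $(o,k)$ reaches order $k+m+x$ by step $2t$, then it has met $n$ distinct tributaries with $y=k+m+x-i$, for $1\le i\le n$. By Lemma~\ref{lem:trib} $(i)$, \eqref{eq:ratios} and \eqref{eq:dom}, for all $x\ge0$,
\begin{equation}\label{eq:high}
\E[g(T_o);\ (o,k)\text{ reaches order $k+m+x$ by step }2t]\le C_n2^{\beta m-nx/3}\rho_k^3.
\end{equation}
We average \eqref{eq:push} over $t\le d<2t$ and use \eqref{eq:high} with $x=J-k-m\ge(J-k)/2$. This proves \eqref{eq:dec}.

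\emph{Step 2: moments of $\Gamma$.} We claim that for all $n\ge1$,
\begin{equation}\label{eq:mom}
\E[\Gamma^n]\le C_n2^{\beta mn}\rho_{k+m}.
\end{equation}
Tile the depths $0\le d<2t$ by rectangles $(\Lambda_i)_{i\in\mathbb Z}$ with $\lceil\sqrt t\rceil$ sites per row, and set $\Sigma_i=\sum_{v\in\Lambda_i}g(T_v)$. Add up the translates of $\Gamma$ over the last row of $\Lambda_0$. The result is at most the sum of the $\Sigma_i$ over the rectangles that meet the basins of this row. The rectangle $\Lambda_i$ does so with probability at most $Ce^{-ci^2}$. By the inequalities of Minkowski and Cauchy--Schwarz, $\sqrt t\,\E[\Gamma^n]\le C_n\|\Sigma_0\|_{2n}^n$. It thus suffices to show that $\|\Sigma_0\|_n\le C_n2^{\beta m}$ for all $n$. In case (b), this is Lemma~\ref{lem:basic} $(ii)$.

In case (a), split the rows into classes modulo $\lceil2^{\beta m}t_k\rceil+2$. It suffices to bound by $C_n$ the $n$-th moment of $\Sigma=\sum f(B_v)$, where $v$ runs over the sites of $\Lambda_0$ in one class. We have $\E\Sigma\le C2^{(3a-K)m}\le C$. Call two basins \emph{adjacent} if some site has a possible successor in each of them. Prescribing pairwise non-adjacent basins gives independent events. Two basins that contribute to $\Sigma$ from different rows are not adjacent. Within one row, planarity shows that a basin is adjacent to at most two basins that are at least as high, one on each side. The contributing basins can therefore be properly coloured with three colours, and a non-adjacent family carries a third of $\Sigma$. Summing $\prod f(B_v)$ over the non-adjacent $n$-tuples gives $\E[((\Sigma/3-n)^+)^n]\le(\E\Sigma)^n$. This proves \eqref{eq:mom}.

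\emph{Step 3.} By \eqref{eq:ratios}, we may prove the first bound of the lemma with $\rho_{k+m}$ in place of $\rho_{k'}$. For bounded $x$, it follows from $\E[Y_{k'}(B_o)]\le t\E[g(T_o)]$ and \eqref{eq:dom}. For large $x$, one of the conditions \eqref{eq:x} fails at $x-1$. If $k'=k+m+x$, we use \eqref{eq:high}. If $\E_b\Gamma>2^{\beta m+x-1}$, we use \eqref{eq:mom} with the inequalities of Jensen and Markov. Two cases remain.

Suppose that $k'=k+m-x$. If a token arrives at $(o,k')$ from depth at least $t$, then its last $t$ steps have no left tributary in $A'_{k'}$. By Lemma~\ref{lem:trib} $(iii)$, such a path exists with probability at most $C\rho_{k+m}\exp(-c2^{2x/3})$.

Suppose that $H_o>s:=2^{x-1}\max(t,t_{k'})$, and that $(v,k)\to(o,k')$ for some $v$ of depth less than $2t$ with $g(T_v)>0$. We claim that a longest path of $T_o$ visits a site of depth at most $2t$ that is not in $A_{k'}\cap A'_{k'}$. This is clear if it arrives through a tributary met by the token, because there $y<k'$. In case (a) it must do so, since $H_v\le2^{\beta m}t_k\le Ct$. In case (b), it may also arrive through a child of $v$. That child has height larger than $t_j$, so $\tilde g(T_v)>0$ forces it to lie outside $A'_j$ or to have order $j$ for one of the two rules. The claim follows. Hence the part of this path between depths $s$ and $2t$ has no tributary in $A_{k'}$, or has none in $A'_{k'}$. By Lemma~\ref{lem:trib} $(iii)$, this has probability at most $C\rho_{k+m}\exp(-c2^x)$.

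In these two cases, we conclude by the Cauchy--Schwarz inequality and \eqref{eq:mom}.
\end{proof}

\begin{lemma}\label{lem:step}
There is $m_0$ such that for all $m\ge m_0$ and $j<k\le J$,
\[2^{\theta m}\Omega(k,m)\le2^{-(J-k)}+\tfrac12\sup\big\{2^{\theta m'-\beta(k'-k)}\Omega(k',m'):\ k\le k'\le J,\ k'+m'\ge k+m\big\}.\]
\end{lemma}

\begin{proof}
If $2m>J-k$, then \eqref{eq:crude} gives $\Omega(k,m)\le C2^{3a(J-k)-Km}$, which suffices. Otherwise we apply \eqref{eq:dec} in case (a). Its last term is at most $2^{-\theta m-(J-k)}$ for large $m$. Let $\Theta_*$ be the supremum in the statement, and let $\alpha>0$ be small compared with $\beta$.

Suppose first that $x\le\alpha m$. Write $Y_{k',x}=Y'+Y''$, where $Y''$ collects the lucky starting sites. Lemma~\ref{lem:kill} $(ii)$ gives $Y'(b)\le2^{-2\theta m}\E_b\Gamma$, so $Y'\le2^{-\theta m}$ by \eqref{eq:x}. Moreover, $\E[Y'(B_o)]\le t\E[g(T_o)]\le C2^{(4a-K)m}\rho_{k'}$. Lemma~\ref{lem:kill} $(i)$ and \eqref{eq:dom} give $\E[Y''(B_o)]\le C2^{(4a+1-3K)m}\rho_{k'}$. Together with \eqref{eq:supp}, these bounds show that for large $m$,
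\[2^{\theta m}Y'\in\cF(k',\lceil m/2\rceil)\qquad\text{and}\qquad2^{-2\beta m}Y''\in\cF(k',2m).\]
The terms of \eqref{eq:dec} with $x\le\alpha m$ thus add up to at most
\[Cm^22^{(\beta+C\alpha)m}\big(2^{-3\theta m/2}+2^{(2\beta-2\theta)m}\big)\Theta_*.\]
This is at most $\frac142^{-\theta m}\Theta_*$ if $\alpha$ is small and $m$ is large.

Suppose now that $x>\alpha m$. For any fixed large integer $M$, Lemma~\ref{lem:tail} and \eqref{eq:supp} show that $2^{-\beta m-x}Y_{k',x}\in\cF(k',Mx)$ once $m$ is large. These terms add up to at most $\sum_{x>\alpha m}2^{Cx/\alpha-\theta Mx}\Theta_*$. This is also at most $\frac142^{-\theta m}\Theta_*$ if $M$ and $m$ are large. All the classes $\cF(k',m')$ that we used satisfy $k'+m'\ge k+m$.
\end{proof}

\subsection{Loads carried by typical shapes}

We fix $m_0$ as in Lemma~\ref{lem:step} and set
\[m_1=m_0+\lceil1/\theta\rceil,\qquad q=2^{-Km_1},\qquad W_k=\{b:\ 2^{-\beta m_0}\le H(b)/t_k\le2^{\beta m_0}\}.\]
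By \eqref{eq:height}, we may assume that $\P(B_o\in W_k)\ge2\rho_k$ when $\rho_k$ is small. A set $F$ of shapes is \emph{$(k,\kappa)$-regular} if $\P(B_o\in F)\ge e^{-\kappa}\rho_k$ and if its members lie in $\Bx(\kappa/\rho_k)$ and have height at least $e^{-\kappa}t_k$.

\begin{lemma}\label{lem:plant}
There is a constant $C_*$ with the following property. Let $\kappa\ge C_*$ and $C_*\ln\kappa\le n\le3C_*\ln\kappa$. Let $j+3n\le k\le J-n$, and let $\rho_j$ be small enough in terms of $\kappa$. For every $(k,\kappa)$-regular set $F$, there is a set $G\subset W_{k+n}$ of shapes contained in $\Bx(C_*/\rho_{k+n})$ such that
\[\P(B_o\in W_{k+n}\setminus G)\le q\rho_{k+n}\qquad\text{and}\qquad\la\un_G\ra_{k+n}\le\exp(\exp(\kappa^C))\,\la\un_F\ra_k.\]
\end{lemma}

\begin{proof}
Set $t=t_{k+n}$. By \eqref{eq:push}, it suffices to find $G$ and a depth $d$ such that $Q^d_{k,k+n}\un_F\ge\exp(-\exp(\kappa^C))$ on $G$. We first discard from $W_{k+n}$ a set of probability at most $q\rho_{k+n}/2$. By \eqref{eq:fat} and Lemma~\ref{lem:basic} $(iv)$ applied to a height threshold, we can arrange that each remaining shape $b$ lies in $\Bx(C\sqrt t)$. We can also arrange that $b$ contains, at a fixed depth, a box $\Lambda$ of scale $c\sqrt t$ whose arrows are unconstrained under $\P_b$. We work under $\P_b$.

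\emph{Step 1: planting the tributaries.} By \eqref{eq:ratios}, there is $k_*\in[k-C,k]$ such that $\P(\sigma_{A'}(o)=k_*)\ge c\rho_k$. A \emph{brick} is a tree in $\Bx(\kappa/\rho_k)$ with $\sigma_{A'}=k_*$. By \eqref{eq:height} and Lemma~\ref{lem:basic} $(iv)$, bricks have probability at least $c\rho_k$.

Consider the following plane binary tree. The path from its rightmost leaf receives from the left, for $i=k,\ldots,k+n-1$ in this order, a perfect binary tree with $2^{i-k_*}$ leaves. It has $N\le2^{n+C}\le\kappa^C$ leaves. If $C_*$ is large, Proposition~\ref{prop:apriori} allows us to apply Lemma~\ref{lem:route} to $N$ boxes of scale $4\kappa/\rho_k$ in $\Lambda$. In the box of the rightmost leaf, we consider the candidates with shape in $F$, relative to the rule $\{H\ge e^{-\kappa}t_k\}$. Their depth $d$ does not depend on $b$. In the other boxes, we consider the candidates that are bricks, relative to the rule $A'_{k_*}$.

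A \emph{frame} is a choice of one candidate per box such that their paths merge according to the above tree. Let $\Xi$ be the number of frames. By Lemmas~\ref{lem:basic} $(v)$ and \ref{lem:route},
\begin{equation}\label{eq:frames}
\E_b\Xi\ge\exp(-\kappa^C)\qquad\text{and}\qquad\E_b[\Xi^2]\le C^N\le\exp(\kappa^C).
\end{equation}
A frame is \emph{clean} if every site of $b$ whose basin avoids the basins of the $N$ chosen candidates has order at most $k_*-2$ for both rules. In a clean frame, the path from the rightmost candidate $z$ meets left tributaries with $y=k,\ldots,k+n-1$ in this order. All its other tributaries up to $o$ have $y\le k-2$. Thus $(z,k)\to(o,k+n)$, and it remains to bound from below the probability that a clean frame exists.

\emph{Step 2: sweeping the rest of the basin.} Condition on the following data of a frame: its candidates, their trees, and the basins of the merging sites and of their children. Together with $b$, this prescribes at most $4N$ basins. The data certify the frame, and the variables remain independent.

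Cut time into at most $8N$ \emph{bands}, during each of which the same prescribed basins are present. In a band, group the sites of $b$ by their position (left, inside or right) with respect to each of these basins. The groups that lie outside the basins of the candidates are called \emph{corridors}. There are at most $8N$ of them per band, and their rows are intervals. A path that visits a corridor stays in it until the end of the band. Before that time, an arrow is uniform if both successors are in the corridor, and it is forced otherwise. In particular, a site that is not the rightmost of its row points to the right with probability at least $1/2$, and symmetrically.

Let $\tau=\mu t$, where $\mu$ is small and will be chosen below. In each corridor, follow the path from a site of the first row until the end of the band, and call it a \emph{sweeper}. We ask that, in its successive complete blocks of $\tau$ steps, each sweeper alternately visits the rightmost site of some row and the leftmost site of some row. Rows have width at most $C\sqrt t$, so each block succeeds with conditional probability at least $e^{-C/\mu}$ when $t$ is large. The whole requirement has probability at least $\exp(-CN/\mu^2)$.

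When it holds, every path that spends $3\tau$ steps in a corridor meets the sweeper. So a tree in $b$ that avoids the sweepers and the basins of the candidates has height at most $CN\tau$. Let $r$ be the least integer with $2^r>64N^2$, and set $k^\circ=k_*-2-r$. Then $k^\circ-2\ge k-3n\ge j$. Let $E$ be the event that $T_o$ contains a tree of $A_{k^\circ}\cup A'_{k^\circ}$ of height at most $CN\tau$.

A site of order at least $k^\circ+r$ has in its basin $2^r$ sites of order at least $k^\circ$ with disjoint basins. A sweeper meets at most one of these basins, and there are fewer than $2^r$ sweepers. Hence the frame is clean unless $E$ is realised by a tree that avoids the sweepers. Conditioning on the sweepers only fixes their own arrows. Therefore,
\[\P_b(\text{the frame is clean}\mid\text{data})\ge\exp(-CN/\mu^2)\big(1-\P_b(E\mid\text{data})\big).\]
Summing over the possible data, we see that the number $\Xi'$ of clean frames satisfies
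\begin{equation}\label{eq:clean}
\E_b\Xi'\ge\exp(-CN/\mu^2)\big(\E_b\Xi-\E_b[\Xi^2]^{1/2}\P_b(E)^{1/2}\big).
\end{equation}

\emph{Step 3: choosing $\mu$.} On $E$, the tree $T_o$ contains a junction of $A_{k^\circ-2}\cup A'_{k^\circ-2}$ whose path gets a tributary in this rule within $CN\tau$ steps. By mass transport and Lemmas~\ref{lem:basic} $(iii)$ and \ref{lem:trib} $(i)$,
\[\P(E,\ B_o\in W_{k+n})\le Ct\rho_{k^\circ-2}^4\sqrt{N\tau}\le\kappa^C\sqrt\mu\,\rho_{k+n}.\]
Take $\mu=\exp(-\kappa^{C'})$ with $C'$ large, and let $G$ consist of the remaining shapes with $\P_b(E)\le\mu^{1/4}$. By Markov's inequality, this discards a further probability at most $q\rho_{k+n}/2$. For $b\in G$, the bounds \eqref{eq:frames} and \eqref{eq:clean} give
\[\P_b(\Xi'\ge1)\ge(\E_b\Xi')^2/\E_b[\Xi^2]\ge\exp(-\exp(\kappa^C)).\qedhere\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:cone}}

Write $X=X_++X_-$, which is finite by \eqref{eq:crude}.

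\emph{Step 1: typical shapes.} We claim that there are $i_1$ and $C_\gamma$, depending only on $D$ and $\gamma$, such that for each $k\in[j+i_1,J]$, some set $G_k\subset W_k$ satisfies
\begin{equation}\label{eq:typ}
\P(B_o\in W_k\setminus G_k)\le q\rho_k\qquad\text{and}\qquad t_k^{-1}\la\un_{G_k}\ra_k\le C_\gamma2^{\beta(k-j)}X.
\end{equation}
Let $l\ge1$ be such that $h=j+\lceil e^{\sqrt l}\rceil\le J$. Set $\gamma_l=\gamma/l^2$ and $\kappa_l=C\ln(2/\gamma_l)$ with $C$ large. By \eqref{eq:far}, $\E|u_h(B_o)|\ge\gamma_l\rho_h$. We have
\[|u_h(b)|\le\P_b(o\in A_h)+\P_b(o\in A'_h)\qquad\text{and}\qquad|u_h(b)|\le\P_b(o\notin A_h)+\P_b(o\notin A'_h).\]
Each of the following sets of shapes thus contributes at most $\gamma_l\rho_h/4$ to this mean:
\begin{itemize}
\item those with $H<c\gamma_lt_h$, by Lemma~\ref{lem:basic} $(iii)$;
\item those with $H\ge\kappa_lt_h$ or not contained in $\Bx(\kappa_l/\rho_h)$, by Lemmas~\ref{lem:trib} $(iii)$ and \ref{lem:basic} $(iv)$;
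\item those with $H\ge c\gamma_lt_h$ and $|u_h|<c'\gamma_l^2$, by \eqref{eq:height}.
\end{itemize}
The other shapes form an $(h,\kappa_l)$-regular set $F$, and \eqref{eq:X} gives $\la\un_F\ra_h\le C\gamma_l^{-2}\kappa_lt_hX$.

There is a constant $\kappa_0\ge C_*$ such that every set $G$ given by Lemma~\ref{lem:plant} is $(k+n,\kappa_0)$-regular. Put $n(\kappa)=\lceil C_*\ln\kappa\rceil$. Given $k$ with $k-j$ large, take the largest $l$ such that $h+n(\kappa_l)+n(\kappa_0)\le k$. Apply Lemma~\ref{lem:plant} once to $F$ with $\kappa_l$ and $n(\kappa_l)$. Then apply it repeatedly with $\kappa_0$ and with steps in $[n(\kappa_0),2n(\kappa_0))$, so as to end exactly at order $k$. We obtain a set $G_k$ such that
\[t_k^{-1}\la\un_{G_k}\ra_k\le C^{k-h}\exp(\exp(\kappa_l^C))\,X.\]
As $k-j\to\infty$ with $\gamma$ fixed, we have $k-j\sim e^{\sqrt l}$, while $k-h$ and $\exp(\kappa_l^C)$ are $o(e^{\sqrt l})$. This proves \eqref{eq:typ}.

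\emph{Step 2: all shapes.} Define
\[\Theta=\sup\big\{2^{\theta m-\beta(k-j)}\Omega(k,m):\ j<k\le J,\ m\ge0,\ k+m\ge j+i_1+m_0\big\},\]
which is finite by \eqref{eq:crude}. By Lemma~\ref{lem:step}, each term with $m\ge m_0$ is at most $\Theta/2+2^{-\beta(J-j)}$. If $m<m_0$, then $k\ge j+i_1$, and each $f\in\cF(k,m)$ is at most $\un_{G_k}+\un_{W_k\setminus G_k}$. The last indicator belongs to $\cF(k,m_1)$. By \eqref{eq:typ} and the choice of $m_1$, the term is at most $2^{\theta m_0}C_\gamma X+\Theta/2$. After enlarging $C_\gamma$, we get
\begin{equation}\label{eq:Theta}
\Theta\le C_\gamma X+2\cdot2^{-\beta(J-j)}.
\end{equation}

\emph{Step 3: conclusion.} We apply Lemma~\ref{lem:tail} in case (b). By \eqref{eq:gt}, we also have $\E[Y_{k',x}(B_o)]\le C\varepsilon_*\rho_j$. Taking a geometric mean gives $\E[Y_{k',x}(B_o)]\le C_M\sqrt{\varepsilon_*}\,2^{-Mx}\rho_{k'}$ for every $M$. Fix a large integer $M$, and let $m_2\ge i_1+m_0$ be large. If $\varepsilon_*$ is small enough in terms of $m_2$, then $2^{-x}Y_{k',x}\in\cF(k',m_2+Mx)$ for all $k'$ and $x$. We sum in \eqref{eq:dec} and bound the minimum there by a geometric mean. This yields
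\[X_+\le C2^{-\theta m_2}\Theta+C\sqrt{\varepsilon_*}\,2^{-(J-j)}.\]
We choose $m_2$ large and then $\varepsilon_*$ small, in terms of $D,\gamma,\omega$ only. By \eqref{eq:Theta},
\[X_+\le\tfrac12(X_++X_-)+\tfrac\omega22^{-\beta(J-j)}.\]
By \eqref{eq:X}, this means that $e_J\le\omega2^{-\beta(J-j)}$.\qed

\section{Asymptotics of the Horton ratios}\label{sec:asy}

\subsection{Random sources}

Let $\Mk^p$ be the rule that asks for at least one label in $[0,p]$, and write $\rho_k(p)=\rho(\Mk^p_k)$. Every head of $\Mk^p$ has such a label, and every leaf with such a label is a head. Thus $p/4\le\nu(\Mk^p)\le p$, and $\rho_0(p)$ is of order $p^{1/3}$. For a rule $A$, set
\[\nu_{k,l}(A)=\P(o\text{ has a left child in $A_k$ and a right child in }A_l),\qquad\mu_k(A)=\E[\#T_o;\sigma_A(o)=k].\]
Note that $\nu_{k,k}(A)=\nu(A_k)$. By mass transport, $\mu_k(A)$ is the mean time that the path from $o$ spends at order $k$.

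\begin{lemma}\label{lem:scale}
Fix $k,l\ge0$. As $p\to0$, the quantities $p^{-1/3}\rho_k(p)$, $p^{-1}\nu_{k,l}(\Mk^p)$ and $p^{2/3}\mu_k(\Mk^p)$ have finite limits. The first limit, denoted by $r_k$, is positive, and $p^{-1}\nu(\Mk^p_k)\to n_k$.
\end{lemma}

\begin{proof}
Rescale space by $p^{1/3}$ and time by $p^{2/3}$. Up to fixed factors, the three quantities are asymptotically the means of the following variables: the number of sites of $\Mk^p_k$ in a unit interval, the number of junctions of the given type in a unit box, and the time spent at order $k$ by the path from $o$. These variables are uniformly integrable by Lemmas~\ref{lem:basic} $(ii)$ and \ref{lem:trib} $(ii)$. By the boundary walks, with probability close to $1$ they depend only on the paths from $o$ and from the sites with label at most $p$ in a large bounded region.

These sites converge to a homogeneous Poisson process. Their finitely many paths converge to coalescing Brownian motions by Donsker's theorem. The coalescence times converge jointly, because two independent Brownian motions cross as soon as they meet. In the limit, these times are almost surely distinct, so the merging pattern converges too. The three variables therefore converge in law. Finally, $r_k>0$ by Proposition~\ref{prop:apriori}.
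\end{proof}

In particular, for fixed $k$ and uniformly for $s$ in compact subsets of $(0,\infty)$,
\begin{equation}\label{eq:cov}
\rho_k(sp)/\rho_k(p)\longrightarrow s^{1/3}\qquad\text{as }p\to0.
\end{equation}

\subsection{Attraction to the family of random sources}

For two rules, set $\partial_k(A,A')=\E[u_k^+(B_o)]$, with $u_k$ as in Section~\ref{sec:lin}. This quantity satisfies the triangle inequality, and
\begin{equation}\label{eq:partial}
\partial_k(A,A')\le\P(o\in A_k\setminus A'_k),\qquad\partial_k(A,A')-\partial_k(A',A)=\rho(A_k)-\rho(A'_k).
\end{equation}

\begin{lemma}\label{lem:stab}
For $D\ge2$ and $\delta\in(0,1/2]$, there is $\varepsilon\in(0,\delta]$ with the following property. Let $1\le j\le J$, and let $p$ be small enough in terms of $D,\delta,J$. Let $A$ be a rule with $\rho(A_k)/\rho_k(p)\in[1/D,D]$ for $j\le k\le J$. Then
\[\partial_j(A,\Mk^p)\le\varepsilon\rho_j(p)\quad\Longrightarrow\quad\partial_J(A,\Mk^p)\le\delta\rho_J(p),\]
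and the same implication holds with the arguments of $\partial$ exchanged.
\end{lemma}

\begin{proof}
Let $\gamma=c\delta$. For $k=j+\lceil e^{\sqrt l}\rceil$, the values $s\in[1,1+\delta]$ such that $\rho(A_k)/(s^{1/3}\rho_k(p))$ is within $2\gamma/l^2$ of $1$ form an interval of length at most $C\gamma/l^2$. If $c$ is small, some $s$ avoids all these intervals. By \eqref{eq:cov}, the pair $(A,\Mk^{sp})$ then satisfies \eqref{eq:far}, and it satisfies \eqref{eq:comp} with $2D$. Since $\partial_j(A,\Mk^{sp})\le\partial_j(A,\Mk^p)$, Proposition~\ref{prop:cone} gives $\partial_J(A,\Mk^{sp})\le\delta\rho_J(p)/2$ if $\varepsilon$ is small. By \eqref{eq:cov}, we also have $\partial_J(\Mk^{sp},\Mk^p)\le\delta\rho_J(p)/2$. For the other implication, use the pair $(\Mk^{sp},A)$ with $s\in[1-\delta,1]$.
\end{proof}

\begin{lemma}\label{lem:bar}
There are absolute constants $Q_0,D_0,\beta_0>0$ with the following property. Let $J\ge1$, let $\rho(A)$ be small enough in terms of $J$, and set $p_0=Q_0\rho(A)^3$. Then for $1\le k\le J$,
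\[D_0^{-1}\le\rho(A_k)/\rho_k(p_0)\le D_0\qquad\text{and}\qquad\partial_k(A,\Mk^{p_0})\le2^{-\beta_0(k-1)}\rho_k(p_0).\]
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:apriori}, there is an absolute $D$ such that if the densities of two rules are within a factor $2$ at one order, then they are within a factor $D$ at the next one. Let $\varepsilon$ be given by Lemma~\ref{lem:stab} for this $D$ and for $\delta=1/2$. Let $Q$ be a large constant.

For the upper bounds, set $p=Q\rho(A)^3$ and $A^*=A\cup\Mk^p$. If $o\notin A$, then $A^*$ and $\Mk^p$ agree on $T_o$. Hence
\[\partial_1(A^*,\Mk^p)\le\rho(A)\le CQ^{-1/3}\rho_1(p)\le\varepsilon\rho_1(p).\]
By induction on $k$, Lemma~\ref{lem:stab} and \eqref{eq:partial} give $1\le\rho(A^*_k)/\rho_k(p)\le3/2$ for $1\le k\le J$. Let $p_0=64p$. By \eqref{eq:cov}, the ratios $\rho(A^*_k)/\rho_k(p_0)$ lie in $[1/5,1/2]$. If $Q$ is large, Proposition~\ref{prop:cone} thus applies to $(A^*,\Mk^{p_0})$ with $j=1$, $\gamma=1/2$ and $\omega=1$. Since $A\subset A^*$, both upper bounds follow.

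For the lower bound, set $p=\rho(A)^3/Q$ and $A^*=A\cap\Mk^p$. Suppose that $o\in\Mk^p_1\setminus A^*_1$. Then $T_o$ contains a junction of $\Mk^p$ with a child outside $A$. So it contains a site with label at most $p$ whose path gets a tributary in $\Mk^p$ no later than its first tributary in $A$. Take $s=Q^{1/3}\rho(A)^{-2}$ in Lemma~\ref{lem:trib}. A given site has this property with probability at most
\[Cp\big(p^{1/3}\sqrt s+e^{-cs\rho(A)^2}\big)\le CpQ^{-1/6}.\]
By mass transport and \eqref{eq:height}, $\partial_1(\Mk^p,A^*)\le Cd^{-1/2}+CdpQ^{-1/6}$ for all $d\ge1$. With $d=Q^{1/9}p^{-2/3}$ and $Q$ large, this is at most $\varepsilon\rho_1(p)$. The same induction now gives $1/2\le\rho(A^*_k)/\rho_k(p)\le1$. We conclude by $A^*\subset A$ and \eqref{eq:cov}.
\end{proof}

\begin{proposition}\label{prop:attr}
For each $\delta\in(0,1)$, there is $k_0$ with the following property. Let $J\ge k_0$, and let $\rho(A)$ be small enough in terms of $\delta$ and $J$. Then there is $p\in[c\rho(A)^3,C\rho(A)^3]$ such that
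\[\E\big|\P(o\in A_k\mid B_o)-\P(o\in\Mk^p_k\mid B_o)\big|\le\delta\rho_k(p),\qquad k_0\le k\le J.\]
\end{proposition}

\begin{proof}
Let $p_0$ be as in Lemma~\ref{lem:bar}. We shall only compare $A$ with $\Mk^p$ for $p\in[cp_0,p_0]$, where $c$ is absolute. So \eqref{eq:comp} holds with an absolute $D$. We choose three parameters in turn.
\begin{itemize}
\item Take $\zeta$ such that $2\zeta$ is at most the $\varepsilon$ of Lemma~\ref{lem:stab} for $\delta/2$.
\item Take $h$ such that $3h$ is at most the $\varepsilon$ of Lemma~\ref{lem:stab} for $\zeta$, and at most the $\varepsilon$ of Proposition~\ref{prop:cone} for $\gamma=\zeta$ and $\omega=1$.
\item Take $n$ such that $2^{-\min(\beta,\beta_0)(n-1)}\le h$.
\end{itemize}
Set $p_i=(1-h)^ip_0$ and $j_i=(i+1)n$, and consider the inequality
\begin{equation}\label{eq:slide}
\partial_{j_i}(A,\Mk^{p_i})\le h\rho_{j_i}(p_i).
\end{equation}
It holds for $i=0$ by Lemma~\ref{lem:bar}. It implies that $\rho(A_{j_i})\le2\rho_{j_i}(p_i)$, and hence that $p_i\ge cp_0$ by Lemma~\ref{lem:bar} and \eqref{eq:cov}. So there is $i\le C/h$ such that \eqref{eq:slide} holds for $i$ and fails for $i+1$.

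Set $p=p_{i+1}$. By \eqref{eq:cov}, $\partial_{j_i}(A,\Mk^p)\le3h\rho_{j_i}(p)$. The conclusion of Proposition~\ref{prop:cone} fails between $j_i$ and $j_{i+1}$, so \eqref{eq:far} must fail. Hence some $k\in[j_i,j_{i+1}]$ satisfies $|\rho(A_k)-\rho_k(p)|\le\zeta\rho_k(p)$. At this order, Lemma~\ref{lem:stab} gives $\partial_k(A,\Mk^p)\le\zeta\rho_k(p)$, and then \eqref{eq:partial} gives $\partial_k(\Mk^p,A)\le2\zeta\rho_k(p)$. We apply Lemma~\ref{lem:stab} from this order on, in both directions. The result follows with $k_0=(\lceil C/h\rceil+2)n$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:horton} and \ref{thm:univ}}

Fix $i\ge0$, and let $\Psi_k(A)$ be any one of the four quantities
\[\frac{\rho(A_{k+1})}{\rho(A_k)},\qquad\frac{\nu_{k,k+i}(A)}{\rho(A_k)^3},\qquad\frac{\nu_{k+i,k}(A)}{\rho(A_k)^3},\qquad\rho(A_k)^2\mu_k(A).\]
Then $\Psi_k(A_n)=\Psi_{k+n}(A)$. By Lemma~\ref{lem:scale}, $\Psi_k(\Mk^p)$ has a limit $\psi_k$ as $p\to0$.

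Let $\delta$ be small, fix $k\ge k_0(\delta)$, and take $A$ and $p$ as in Proposition~\ref{prop:attr} with $J=k+i+1$. We claim that if $\rho(A)$ is small enough, then
\begin{equation}\label{eq:Psi}
|\Psi_k(A)-\Psi_k(\Mk^p)|\le C_i\delta^{1/3}.
\end{equation}
This is immediate for the first quantity. For the next two, replace $A$ by $\Mk^p$ at one child at a time, and use the Markov property and Lemma~\ref{lem:junc} in both directions. For the last one, write $\rho=\rho_k(p)$. The shapes in $\Bx(\kappa/\rho)$ contribute at most $C\kappa^3\delta\rho^{-2}$ to $|\mu_k(A)-\mu_k(\Mk^p)|$. For both rules, Lemmas~\ref{lem:trib} $(iii)$ and \ref{lem:basic} $(iv)$ give
\[\P\big(\sigma(o)=k,\ B_o\not\subset\Bx(\kappa/\rho)\big)\le C\rho e^{-c\kappa},\qquad\kappa\ge1.\]
The other shapes thus contribute at most $Ce^{-c\kappa}\rho^{-2}$. Taking $\kappa=\delta^{-1/6}$ proves \eqref{eq:Psi}.

Now let $A$ be any rule. Since $\rho(A_n)\le C2^{-n/3}$, we may apply \eqref{eq:Psi} to $A_n$ for large $n$. This gives
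\[\limsup_{n\to\infty}\ \sup_A|\Psi_n(A)-\psi_k|\le C_i\delta^{1/3},\qquad k\ge k_0(\delta).\]
Hence $(\psi_k)$ is a Cauchy sequence, and $\Psi_n(A)$ converges to its limit uniformly in $A$.

Denote the limit of $\rho(A_{k+1})/\rho(A_k)$ by $R^{-1/3}$. Proposition~\ref{prop:apriori} shows that $2<R<\infty$. The limit of $\nu(A_k)/\rho(A_k)^3$ is positive by Lemma~\ref{lem:basic} $(iii)$. The limit of $\rho(A_k)^2\mu_k(A)$ is positive too. Indeed, $\P(\sigma_A(o)=k)\sim(1-R^{-1/3})\rho(A_k)$. By Lemma~\ref{lem:basic} $(iii)$ and \eqref{eq:fat}, trees with fewer than $c\rho(A_k)^{-3}$ sites account for at most half of this probability when $c$ is small.

For orders computed with $\sigma_A$, we conclude that there are absolute constants $c_1,c_2,c_3>0$ such that, uniformly in $A$,
\[N_k\sim c_1\rho(A_k)^3,\qquad L_k\sim c_2\rho(A_k)^{-2},\qquad V_k\sim c_3\rho(A_k)^{-3}.\]
The three Horton laws follow. By inclusion--exclusion, $N_{k,k+i}$ is a signed sum of eight terms $\nu_{l,l'}(A)$ with $k\le l,l'\le k+i+1$. So $N_{k,k+i}/N_{k+i}$ converges as well. Theorem~\ref{thm:horton} is the case where $A$ contains all trees.

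Finally, let $k_0(\delta)\le k\le l$. Apply Proposition~\ref{prop:attr} to $A_n$ with $J=l$, and let $n\to\infty$. We find that $R^{-(l-k)/3}=(1+O(\delta))\,r_l/r_k$. Thus $\ln(R^{k/3}r_k)$ is a Cauchy sequence. Since $n_k/r_k^3\to c_1$, the sequence $R^kn_k$ has a limit in $(0,\infty)$.\qed

\subsection{Proof of Theorem~\ref{thm:basin}}

Let $Z$ be the rule $\{\#T\ge n\}$. Its heads have disjoint basins with at least $n$ sites, so $\nu(Z)\le1/n$ by mass transport. Lemma~\ref{lem:basic} $(iii)$ gives $\rho(Z)\le Cn^{-1/3}$, while \eqref{eq:height} and \eqref{eq:fat} give $\rho(Z)\ge cn^{-1/3}$.

Set $\rho_k=\P(\HS(T_o)\ge k)$ and $k_n=\min\{k:\rho_k\le n^{-1/3}\}$. Since $\rho_{k+1}/\rho_k\to R^{-1/3}$, we have $k_n\sim\log_Rn$. By Proposition~\ref{prop:apriori}, $\rho_{k_n+x}\le C2^{-x/3}n^{-1/3}$, which bounds the upper tail.

For the lower tail, we may assume that $x\le k_n$. Then $\rho_{k_n-x+1}\ge c2^{x/3}n^{-1/3}$, and in particular $2^x\le Cn$. Take $s=\lceil2^{-x/3}n^{2/3}\rceil$, and distinguish whether $H_o<s$ or not. By Lemmas~\ref{lem:basic} $(iii)$ and \ref{lem:trib} $(iii)$,
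\[\P\big(o\in Z,\ \HS(T_o)\le k_n-x\big)\le Cs/n+Cs^{-1/2}\exp(-c2^{x/3})\le C2^{-x/3}n^{-1/3}.\]
Dividing by $\rho(Z)$ completes the proof.\qed

\section{Extensions and open questions}\label{sec:open}

\begin{itemize}
\item[$(i)$] Theorem~\ref{thm:univ} identifies $R$ as an exponent of coalescing Brownian motions, but our only explicit bound is $R>2$. The simulations of \cite{dr99} agree with the relation between the ratios in Theorem~\ref{thm:horton}, since $5.2^{2/3}\approx3.0$. Is $R$ larger than Shreve's value $4$? Is $R^{2/3}$ exactly $3$?

\item[$(ii)$] We obtain the convergence of $R^kn_k$ for the Brownian network. On the lattice, we prove the convergence of the ratios but not that of $R^kN_k$. The latter would require summable error bounds in Lemma~\ref{lem:scale} and Proposition~\ref{prop:attr}, and the constant of Lemma~\ref{lem:plant} is too large for this purpose.

\item[$(iii)$] We expect the same constant $R$ for other networks that converge to the Brownian web, such as Howard's model. The planar uniform spanning tree should obey Horton's laws with a different constant. It also has a Markov property given the shape of a basin, but our use of the time direction would have to be replaced.
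\end{itemize}

\end{document}
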